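\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Img}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Return sets of automorphisms]{Return sets of automorphisms, torsion points, and the dynamical Mordell--Lang conjecture for coherent sheaves}
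\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the automorphism case of the dynamical Mordell--Lang conjecture for coherent sheaves of Bell, Satriano, and Sierra, and answer the automorphism case of a question of Xie. We first construct an automorphism $\sigma$ of a smooth projective threefold and a curve $Z$ such that the set of $n$ for which $\sigma^n(Z)$ meets $Z$ is not eventually periodic; the dimension cannot be lowered. Next we show that, for a polynomial automorphism of affine space and two linear subspaces, the set of such times can be the set of perfect squares, and that for affine subspaces it is undecidable whether a positive such time exists. Lastly, we use $p$-adic arcs to show that intersection points of bounded degree cannot produce such behavior on a smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

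The following result appears in a recent paper of Bell \cite{Bell2}.

\begin{thm}\label{bell}
There are a birational morphism $f: \bA^3 \lra \bA^3$ and smooth curves $Z, V \subseteq \bA^3$ such that $f^n(Z)$ meets $V$ if and only if $n$ is a positive perfect square. These are also the $n$ for which $\Tor_1((f^n)^*\cO_V, \cO_Z) \neq 0$.
\end{thm}

Theorem \ref{bell} extends an example of Lee and Nam (see \cite[Example 1.12]{YZ}), in which the corresponding set consists of the composite numbers. Bell also shows that no algorithm can decide whether some iterate of one given subvariety under an endomorphism meets another. In all of these constructions one coordinate is multiplied by $x - n$ at the $n$-th step, so that it eventually vanishes exactly when $x$ is a natural number. The map therefore contracts a divisor, and the method says nothing about automorphisms. To describe what has been expected of automorphisms, we fix some notation.

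\begin{defn}
Let $\sigma$ be an endomorphism of a variety $X$, and let $Z$ and $V$ be closed subsets of $X$. Their {\em return set} is
\[ \Ret_\sigma(Z,V) = \{ n \in \bN \; | \; \sigma^n(Z) \cap V \neq \emptyset \}. \]
A subset of $\bN$ is {\em eventually periodic} if it is the union of a finite set and finitely many infinite arithmetic progressions.
\end{defn}

The dynamical Mordell--Lang conjecture predicts that $\Ret_\sigma(Z,V)$ is eventually periodic when $Z$ is a point. For automorphisms this is a theorem \cite{Bell1, BGT}, proved by interpolating the orbit $p$-adically. The same method treats the condition $\sigma^n(Z) \subseteq V$ for automorphisms of affine varieties \cite{BL}. Two further extensions have been proposed, the first by Bell, Satriano, and Sierra \cite[Conjecture 1.2]{BSS} and the second by Xie \cite[Question 69(i)]{Xie}. In both, $\sigma$ is an endomorphism of a quasiprojective variety $X$.

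\begin{conj}\label{BSSconj}
For any coherent sheaves $\cM$ and $\cN$ on $X$ and any $j \geq 1$, the set of $n$ such that $\Tor_j^{\cO_X}((\sigma^n)^*\cM, \cN) \neq 0$ is eventually periodic.
\end{conj}

\begin{quest}\label{XieQ}
If $Z$ and $V$ are irreducible and $\dim Z + \dim V < \dim X$, must $\Ret_\sigma(Z,V)$ be eventually periodic?
\end{quest}

Theorem \ref{bell} disposes of both statements for general endomorphisms. For automorphisms the known results have been positive. Conjecture \ref{BSSconj} holds for automorphisms of smooth surfaces and for automorphisms lying in an algebraic group action \cite[Theorem 1.3]{BSS}, and Yang and Zhong \cite{YZ} answer Question \ref{XieQ} affirmatively for algebraic group actions. The wild return sets of Scanlon and Yasufuku \cite{SY} use several commuting maps. Bell \cite[Section 6]{Bell2} asks whether Conjecture \ref{BSSconj} is true for all automorphisms.

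We show that it is false, even when $X$ is smooth and projective. Let
\[ \cS = \{1, 2, 3, 6, 7, 11, 14, 19, 21, \dots\} \]
be the set of squarefree positive integers with no prime factor congruent to $1$ modulo $4$.

\begin{thm}\label{threefold}
There are a smooth projective threefold $X$, an automorphism $\sigma$ of $X$, and a smooth irreducible curve $Z \subseteq X$ such that
\[ \Ret_\sigma(Z,Z) = \{ n \in \bN \; | \; \Tor_1^{\cO_X}((\sigma^n)^*\cO_Z, \cO_Z) \neq 0 \} = \bN \setminus \cS. \]
This set is not eventually periodic. Thus, for automorphisms of smooth projective threefolds, Conjecture \ref{BSSconj} is false and Question \ref{XieQ} has a negative answer.
\end{thm}

The dimension is optimal. For Conjecture \ref{BSSconj} this is the result on smooth surfaces just quoted. In Question \ref{XieQ}, if $\dim X \leq 2$ then $Z$ or $V$ is a point, and \cite{BGT} applies to $\sigma$ or to $\sigma^{-1}$. We will also see that there is a counterexample on a rational threefold (Corollary \ref{rational}), and that there are smooth projective counterexamples for every $\Tor_j$ with $j \geq 1$ (Corollary \ref{higher}).

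The automorphism in Theorem \ref{threefold} is translation by a Ribet section in a family of semiabelian surfaces. These sections go back to Jacquinot and Ribet \cite{JR}. Bertrand \cite{Bertrand} discovered that they take torsion values infinitely often, contrary to the relative Manin--Mumford conjecture, and the orders of these values are governed by the Weil pairing (see \cite{Bertrand, BE}). We observe that the translation is regular on a smooth projective threefold, and that after one blow-up the return set records these orders. We compute the orders directly.

The return set in Theorem \ref{threefold} is still a union of arithmetic progressions, although infinitely many are needed. On affine space even this fails. For a polynomial $P \in \bZ[X_1, \dots, X_r, T]$, let
\[ D_P = \{ n \geq 1 \; | \; \text{$P(d_1, \dots, d_r, n) = 0$ for some positive divisors $d_1, \dots, d_r$ of $n$} \}. \]

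\begin{thm}\label{affine}
For every $P$ there are a polynomial automorphism $\sigma$ of some $\bA^N$ and linear subspaces $Z, V \subseteq \bA^N$, all defined over $\bQ$, such that $\dim Z + \dim V < N$ and
\[ \Ret_\sigma(Z,V) = \{ n \in \bN \; | \; \Tor_1((\sigma^n)^*\cO_V, \cO_Z) \neq 0 \} = \{0\} \cup D_P. \]
In particular, the choice $P = X_1^2 - T$ gives the set of perfect squares.
\end{thm}

Here roots of unity take the place of the natural numbers in the Lee--Nam construction, and Gauss sums convert the order of a root of unity into a coordinate. As a consequence, Bell's undecidability theorem has an analog for automorphisms.

\begin{thm}\label{undecidable}
There are a polynomial automorphism $\sigma$ of some $\bA^N$ and a linear subspace $Z$, both defined over $\bQ$, with the following property. No algorithm decides, given an affine subspace $V \subseteq \bA^N$ over $\bQ$, whether $\sigma^n(Z)$ meets $V$ for some $n \geq 1$.
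\end{thm}

Both constructions use torsion points of unbounded order. Our last theorem shows that, in the projective case, points of unbounded degree cannot be avoided.

\begin{thm}\label{bounded}
Let $X$ be a smooth projective variety, let $\sigma$ be an automorphism of $X$, and let $Z, V \subseteq X$ be closed, all defined over a finitely generated field $K \subseteq \bC$. For each $D \geq 1$ there is an eventually periodic subset of $\Ret_\sigma(Z,V)$ that contains every $n$ for which $\sigma^n(Z) \cap V$ has a point of degree at most $D$ over $K$. In particular, if the sets $\sigma^n(Z) \cap V$ are finite of bounded size for all large $n$, then $\Ret_\sigma(Z,V)$ is eventually periodic.
\end{thm}

The paper is arranged as follows. Section \ref{proj-sec} relates $\Tor$ to intersections and proves Theorem \ref{threefold} and its variants. Section \ref{aff-sec} contains the proofs of Theorems \ref{affine} and \ref{undecidable}. In Section \ref{bdd-sec} we prove Theorem \ref{bounded} by the $p$-adic arc method and pose a question about what may survive of Question \ref{XieQ}.

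Unless another field is named, varieties are irreducible and defined over $\bC$. We write $\bN = \{0, 1, 2, \dots\}$ and reserve $i$ for $\sqrt{-1}$.

\section{Projective threefolds}\label{proj-sec}

Our first lemma reduces all of our assertions about $\Tor$ to assertions about return sets. It is a standard consequence of the rigidity theorem of Auslander and Lichtenbaum \cite{Auslander, Lichtenbaum}: if $M$ and $N$ are finitely generated modules over a regular local ring and $\Tor_j(M,N) = 0$, then $\Tor_k(M,N) = 0$ for all $k \geq j$.

\begin{lem}\label{tor}
Let $\sigma$ be an automorphism of a smooth variety $X$, let $Z$ and $V$ be closed subvarieties, and let $1 \leq j \leq \dim X - \dim Z - \dim V$. Then
\[ \Tor_j^{\cO_X}((\sigma^n)^*\cO_V, \cO_Z) \neq 0 \quad \text{if and only if} \quad n \in \Ret_\sigma(Z,V). \]
\end{lem}
\begin{proof}
Since $(\sigma^n)^*\cO_V = \cO_{\sigma^{-n}(V)}$, we may assume that $n = 0$. The sheaf $\Tor_j$ is supported on $Z \cap V$, so it vanishes if this set is empty.

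Suppose that $x \in Z \cap V$, and let $d = \dim X$. Let $F_\bullet$ and $G_\bullet$ be minimal free resolutions of $\cO_{V,x}$ and $\cO_{Z,x}$ over $\cO_{X,x}$. By the Auslander--Buchsbaum formula their lengths are at least $d - \dim V$ and $d - \dim Z$. Hence $F_\bullet \otimes G_\bullet$ is a complex of free modules of length at least $d + j$, whose differentials have entries in the maximal ideal. If $\Tor_j$ vanishes at $x$, then by rigidity this complex is exact in all degrees $\geq j$. Its part in degrees $\geq j-1$ is then a minimal free resolution of length at least $d+1$. This is impossible over a regular local ring of dimension $d$.
\end{proof}

We now construct the threefold. Let $\Lambda = \bZ[i]$, let $E = \bC/\Lambda$, and let $A = E \times E = \bC^2/\Lambda^2$. Define a Hermitian form $H$ on $\bC^2$ and a function $\chi$ on $\Lambda^2$ by
\[ H((x,y),(x',y')) = x \overline{y'} + y \overline{x'}, \qquad \chi(\lambda, \mu) = (-1)^{\Img(\lambda \overline{\mu}) + |\mu|^2}. \]
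The form $\Img H$ is integral on $\Lambda^2$. Since $|\mu|^2$ is additive modulo $2$, we have
\[ \chi(\gamma + \gamma') = \chi(\gamma) \chi(\gamma') (-1)^{\Img H(\gamma, \gamma')} \quad \text{for $\gamma, \gamma' \in \Lambda^2$}. \]
Thus $(H, \chi)$ is an Appell--Humbert datum \cite[Section 2]{Mumford}. This means that the formulas
\begin{equation}\label{action}
\gamma \cdot (w,t) = (w + \gamma, \, e_\gamma(w) t), \qquad e_\gamma(w) = \chi(\gamma) \exp\left(\pi H(w, \gamma) + \frac{\pi}{2} H(\gamma, \gamma)\right)
\end{equation}
define an action of $\Lambda^2$ on $\bC^2 \times \bC$ whose quotient is a line bundle on $A$. Letting $t$ range over $\bP^1$, we obtain the projective completion
\[ Y = (\bC^2 \times \bP^1)/\Lambda^2 \]
of this line bundle. By GAGA, $Y$ is a smooth projective threefold, and the holomorphic maps between projective varieties defined below are algebraic. We write $[x,y,t]$ for the class of $((x,y),t)$.

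\begin{lem}\label{lift}
The formula $\tau[x,y,t] = [x, y + ix, t]$ defines an automorphism of $Y$. The formula $\iota(x) = [x,0,1]$ defines a section $\iota: E \lra Y$ of the projection $[x,y,t] \mapsto x$.
\end{lem}
\begin{proof}
The linear map $g(x,y) = (x, y+ix)$ maps $\Lambda^2$ onto itself. It preserves $H$, because
\[ x \overline{(y' + ix')} + (y + ix) \overline{x'} = x \overline{y'} + y \overline{x'}. \]
It also preserves $\chi$, because
\[ \Img\left(\lambda \overline{(\mu + i\lambda)}\right) = \Img(\lambda \overline{\mu}) - |\lambda|^2 \quad \text{and} \quad |\mu + i \lambda|^2 \equiv |\mu|^2 + |\lambda|^2 \pmod 2. \]
Therefore $e_{g\gamma}(gw) = e_\gamma(w)$, and $(w,t) \mapsto (gw,t)$ descends to an automorphism of $Y$. For the second assertion, note that $e_{(\lambda,0)}(x,0) = 1$ for all $\lambda \in \Lambda$, so that $[x + \lambda, 0, 1] = [x,0,1]$.
\end{proof}

Let $C = \iota(E)$. The curves $C$ and $\tau^n(C)$ lie in a threefold, so one would not expect them to meet. They do so because the relevant values of $e_\gamma$ are roots of unity.

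\begin{prop}\label{meet}
For $n \geq 1$, the set $\tau^n(C) \cap C$ consists of the points $\iota(-i\mu/n)$, where $\mu \in \Lambda$ satisfies
\begin{equation}\label{cong}
(n-1)|\mu|^2 \equiv 0 \pmod{2n}.
\end{equation}
\end{prop}
\begin{proof}
Both $\iota$ and $\tau^n \circ \iota$ are sections of the same projection. Hence $\tau^n(C) \cap C$ consists of the points $\iota(x)$ such that $[x, nix, 1] = [x,0,1]$. By \eqref{action}, this equality holds if and only if $\mu := nix$ lies in $\Lambda$ and $e_{(0,\mu)}(x,0) = 1$. Substituting $x = -i\mu/n$, we find
\[ e_{(0,\mu)}(x,0) = (-1)^{|\mu|^2} \exp(\pi x \overline{\mu}) = \exp\left( \frac{\pi i (n-1) |\mu|^2}{n} \right), \]
and this equals $1$ exactly when \eqref{cong} holds.
\end{proof}

\begin{lem}\label{arith}
Let $n \geq 1$. The congruence \eqref{cong} has a solution $\mu \in \Lambda \setminus n\Lambda$ if and only if $n \notin \cS$.
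\end{lem}
\begin{proof}
Suppose that $n \notin \cS$. Then at least one of the following cases occurs.
\begin{itemize}
\item[(i)] We have $\ell^2 \mid n$ for an odd prime $\ell$. Take $\mu = n/\ell$, so that $|\mu|^2/n = n/\ell^2$.
\item[(ii)] We have $\ell \mid n$ for a prime $\ell \equiv 1 \pmod 4$. Write $\ell = a^2 + b^2$ and take $\mu = (a+bi)n/\ell$, so that $|\mu|^2/n = n/\ell$.
\item[(iii)] We have $4 \mid n$. Take $\mu = (1+i)n/2$, so that $|\mu|^2/n = n/2$.
\end{itemize}
In each case $\mu \notin n\Lambda$, and $|\mu|^2/n$ is an integer with the same parity as $n$. Thus $(n-1)|\mu|^2/n$ is even, which is \eqref{cong}.

Now suppose that $n \in \cS$ and that $\mu$ satisfies \eqref{cong}. Every odd prime factor of $n$ divides $|\mu|^2$ and is inert in $\bZ[i]$, so it divides $\mu$. If $n$ is even, then $n - 1$ is odd, so $4$ divides $|\mu|^2$, and hence $2$ divides $\mu$. As $n$ is squarefree, we conclude that $\mu \in n\Lambda$.
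\end{proof}

The solutions $\mu \in n\Lambda$ all give the point $\iota(0)$, which lies on every $\tau^n(C)$. A blow-up removes this intersection.

\begin{proof}[Proof of Theorem \ref{threefold}]
The point $o = \iota(0)$ is fixed by $\tau$. Let $X$ be the blow-up of $Y$ at $o$, let $\sigma$ be the automorphism of $X$ induced by $\tau$, and let $Z \cong E$ be the strict transform of $C$. Then $\sigma^n(Z)$ is the strict transform of $\tau^n(C)$.

Let $n \geq 1$. The tangent lines at $o$ to the smooth curves $C$ and $\tau^n(C)$ are distinct, since they project to the lines spanned by $(1,0)$ and $(1, ni)$ in the tangent space of $A$. So $Z$ and $\sigma^n(Z)$ do not meet on the exceptional divisor, and $n \in \Ret_\sigma(Z,Z)$ if and only if $\tau^n(C) \cap C$ contains a point other than $o$. By Proposition \ref{meet} and Lemma \ref{arith}, this happens if and only if $n \notin \cS$. Clearly $0 \in \Ret_\sigma(Z,Z)$. Hence $\Ret_\sigma(Z,Z) = \bN \setminus \cS$, and Lemma \ref{tor} gives the assertion about $\Tor_1$.

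The set $\cS$ is infinite, as it contains every prime congruent to $3$ modulo $4$. It contains no infinite progression $a + b\bN$, since such a progression contains a multiple of $\ell^2$ for every prime $\ell$ not dividing $b$. So neither $\cS$ nor its complement is eventually periodic.
\end{proof}

\begin{cor}\label{higher}
For each $j \geq 1$, Conjecture \ref{BSSconj} fails for $\Tor_j$ and an automorphism of a smooth projective variety of dimension $j+2$.
\end{cor}
\begin{proof}
Apply Lemma \ref{tor} to the automorphism $\sigma \times \mathrm{id}$ of $X \times \bP^{j-1}$, with both subvarieties equal to the product of $Z$ and a point.
\end{proof}

The threefold $X$ maps onto an abelian surface, but a quotient of it gives a rational example.

\begin{cor}\label{rational}
There are a smooth projective rational threefold $X'$, an automorphism $\sigma'$ of $X'$, and a rational curve $Z' \subseteq X'$ such that $\Ret_{\sigma'}(Z',Z')$ is not eventually periodic. Hence Conjecture \ref{BSSconj} fails for $\sigma'$.
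\end{cor}
\begin{proof}
Multiplication by $i$ preserves $\Lambda^2$, $H$, and $\chi$. So $\rho[x,y,t] = [ix,iy,t]$ is an automorphism of $Y$ of order $4$. It commutes with $\tau$, fixes $o$, and preserves $C$. Thus it acts on $X$, commuting with $\sigma$ and preserving every $\sigma^n(Z)$. The group $\langle \rho \rangle$ acts freely on the open set where $x \notin E[2]$.

Let $X' \lra X/\langle \rho \rangle$ be the functorial resolution of singularities \cite[Theorem 3.36]{Kollar}. It is projective, it is an isomorphism over the smooth locus, and the automorphism induced by $\sigma$ lifts to an automorphism $\sigma'$ of $X'$. Let $Z'$ be the strict transform of the image of $Z$. It is birational to $E/\langle i \rangle \cong \bP^1$.

If $(\sigma')^n(Z')$ meets $Z'$, then the images of $\sigma^n(Z)$ and $Z$ in $X/\langle \rho \rangle$ meet. These two curves are $\rho$-stable, so they meet in $X$. Hence $\Ret_{\sigma'}(Z',Z')$ is disjoint from $\cS$. On the other hand, suppose that $\ell$ is an odd prime and $\ell^2 \mid n$. By case (i) of Lemma \ref{arith}, the point $\iota(-i/\ell)$ lies on $\sigma^n(Z) \cap Z$. The action is free there, so $n \in \Ret_{\sigma'}(Z',Z')$. As before, the complement of the return set is infinite and contains no infinite progression. Lemma \ref{tor} gives the assertion about Conjecture \ref{BSSconj}.

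It remains to check that $X'$ is rational. Write $E$ as $\eta^2 = \xi^3 - \xi$, so that $i$ acts by $(\xi,\eta) \mapsto (-\xi, \pm i\eta)$. The functions $u = \xi_1^2$, $s = \xi_2/\xi_1$, and $r = \eta_2/\eta_1$ on $A$ are $\rho$-invariant, and
\[ r^2(u-1) = s(s^2u - 1). \]
Thus $u \in \bC(r,s)$. The field $\bC(A)$ is obtained from $\bC(r,s)$ by adjoining the two successive square roots $\xi_1$ and $\eta_1$, so $\bC(A)^\rho = \bC(r,s)$. The rational functions on $Y$ that are linear in $t$ form a one-dimensional $\bC(A)$-vector space on which $\rho$ acts semilinearly. By Hilbert's Theorem 90 it has a nonzero invariant element $t'$, and then $\bC(X') = \bC(r,s,t')$.
\end{proof}

In dimension four there is a simpler example, which is not uniruled and does not need complex multiplication.

\begin{example}\label{fib-ex}
Let $E$ be any elliptic curve, and consider the automorphism
\[ (a,y,u,v) \mapsto (a, \, y+a, \, v, \, u+v) \]
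of $E^4$. Its $n$-th iterate sends $(a,0,0,a)$ to $(a, na, F_n a, F_{n+1}a)$, where $F_n$ is the $n$-th Fibonacci number. Blow up the origin, and let $Z$ and $V$ be the strict transforms of the curve $\{(a,0,0,a)\}$ and the surface $\{y = u = 0\}$. For $n \geq 1$ the vector $(1,n,F_n,F_{n+1})$ is not tangent to this surface. So $n$ is a return time if and only if $na = F_n a = 0$ for some $a \neq 0$, that is, if and only if $\gcd(n,F_n) > 1$.

Recall that $\gcd(F_m,F_n) = F_{\gcd(m,n)}$ and that a prime $p \neq 5$ divides $F_{p-1}$ or $F_{p+1}$. It follows that no prime other than $5$ is a return time. Suppose that the return set has eventual period $M$. Choose a prime $q > M + 5$ and a prime factor $p$ of $F_q$. Then $p \neq 5$ and $q$ divides $p - 1$ or $p+1$, so $pq$ is prime to $M$. Every multiple of $pq$ is a return time, and these multiples meet every class modulo $M$ infinitely often. Hence all large integers are return times, a contradiction.
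\end{example}

\section{Gauss sums and undecidability}\label{aff-sec}

The proofs of Theorems \ref{affine} and \ref{undecidable} rest on two lemmas. The first is the classical evaluation of the absolute value of a quadratic Gauss sum. For $a \in \bC^*$ and $n \geq 1$, let
\[ G_n(a) = \sum_{k=0}^{n-1} a^{k^2}. \]

\begin{lem}\label{gauss}
Fix $n \geq 1$. As $a$ ranges over the solutions of $a^{2n} = a^{n^2} = 1$, the nonzero values of $G_n(a) G_n(a^{-1})/n$ are exactly the positive divisors of $n$.
\end{lem}
\begin{proof}
For such an $a$, the number $a^{k^2}$ depends only on $k$ modulo $n$. Therefore
\[ G_n(a) G_n(a^{-1}) = \sum_{h, k \bmod n} a^{(k+h)^2 - k^2} = \sum_{h \bmod n} a^{h^2} \sum_{k \bmod n} a^{2hk}. \]
Let $m$ be the order of $a^2$, write $n = md$, and let $\epsilon = a^{m^2}$, so that $\epsilon = \pm 1$. The inner sum is $n$ if $m \mid h$ and is $0$ otherwise. Thus
\[ \frac{G_n(a) G_n(a^{-1})}{n} = \sum_{l=0}^{d-1} \epsilon^{l^2}. \]
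If $\epsilon = 1$, this equals $d$. If $\epsilon = -1$, then $d$ is even because $\epsilon^{d^2} = a^{n^2} = 1$, and the sum is $0$.

Conversely, let $n = md$ with $m,d \geq 1$. Take $a$ of order $m$ if $m$ is odd, and of order $2m$ if $m$ is even. Then $a^2$ has order $m$ and $a^{m^2} = 1$. So $a^{2n} = a^{n^2} = 1$, and the value obtained is $d$.
\end{proof}

The second lemma lets us pass from an arbitrary affine variety to affine space and linear subspaces. It uses the well-known device of extending an automorphism after doubling the number of variables.

\begin{lem}\label{linear}
Let $\phi$ be an automorphism of an affine variety $W$, and let $Z_0, V_0 \subseteq W$ be closed subsets, all defined over $\bQ$. Then there are a polynomial automorphism $\sigma$ of some $\bA^N$, linear subspaces $Z$ and $V$ with $\dim Z + \dim V < N$, and a closed embedding $\theta: W \lra Z$, all defined over $\bQ$, such that
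\begin{equation}\label{same}
Z \cap \sigma^{-n}(V) = \theta\left(Z_0 \cap \phi^{-n}(V_0)\right) \quad \text{for all $n \geq 1$}.
\end{equation}
Moreover, any one prescribed element of $\bQ[W]$ may be assumed to be the pull-back by $\theta$ of a linear form.
\end{lem}
\begin{proof}
Choose generators of $\bQ[W]$ that include the prescribed element and a set of equations for $V_0$. They embed $W$ in some $\bA^M$ in such a way that $V_0 = W \cap V_1$ for a linear subspace $V_1$. Let $F, G: \bA^M \lra \bA^M$ be polynomial maps that restrict to $\phi$ and $\phi^{-1}$ on $W$, and define $\psi: \bA^{2M} \lra \bA^{2M}$ by
\[ \psi(x,x') = \bigl(x' + F(x), \; x - G(x' + F(x))\bigr). \]
This is a composite of two shears and an exchange of factors, so it is an automorphism. For $x \in W$ we have $\psi(x,0) = (\phi(x),0)$.

Let $h = (h_1, \dots, h_e)$, with $e \geq 1$, be a system of equations for $Z_0$ in $\bA^M$. Put $N = 3M + e$, and define an automorphism of $\bA^N$ by
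\[ \sigma(x,x',c,s) = (\psi(x,x'), \, c, \, s + h(c)). \]
Let $Z = \{(c,0,c,0) \; | \; c \in \bA^M\}$, let $\theta(c) = (c,0,c,0)$, and let $V$ be given by the conditions $x \in V_1$, $x' = 0$, and $s = 0$. Then $\dim Z + \dim V \leq 3M < N$. We have
\[ \sigma^n(c,0,c,0) = (\psi^n(c,0), \, c, \, n h(c)). \]
For $n \geq 1$, the last entry vanishes if and only if $c \in Z_0$. In that case $\psi^n(c,0) = (\phi^n(c),0)$, so the point lies in $V$ if and only if $\phi^n(c) \in V_0$. This proves \eqref{same}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Consider the automorphism
\begin{equation}\label{block}
(a,d,y,z,u,v) \mapsto (a, \, d, \, a^2 y, \, ayz, \, u + z, \, v + z^{-1})
\end{equation}
of $\bG_m^4 \times \bA^2$. By induction, its $n$-th iterate sends $(a,d,1,1,0,0)$ to
\[ \bigl(a, \, d, \, a^{2n}, \, a^{n^2}, \, G_n(a), \, G_n(a^{-1})\bigr). \]
Let $W = (\bG_m^4 \times \bA^2)^r \times \bA^1$. We index the coordinates on the first $r$ factors by $k$, and let $t$ be the coordinate on the last factor. Let $\phi$ act by \eqref{block} on each of the first $r$ factors and by $t \mapsto t+1$ on the last. Define
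\begin{align*}
Z_0 &= \{ t = 0, \text{ and } y_k = z_k = 1, \ u_k = v_k = 0 \text{ for all $k$} \}, \\
V_0 &= \{ P(d_1, \dots, d_r, t) = 0, \text{ and } y_k = z_k = 1, \ u_k v_k = t d_k \text{ for all $k$} \}.
\end{align*}
For $n \geq 1$, a point of $Z_0 \cap \phi^{-n}(V_0)$ amounts to a choice of $a_k, d_k \in \bC^*$ such that $P(d_1, \dots, d_r, n) = 0$ and
\[ a_k^{2n} = a_k^{n^2} = 1, \qquad G_n(a_k) G_n(a_k^{-1}) = n d_k \qquad \text{for $1 \leq k \leq r$}. \]
By Lemma \ref{gauss}, for a given $d_k \in \bC^*$ there is such an $a_k$ if and only if $d_k$ is a positive divisor of $n$. So $Z_0 \cap \phi^{-n}(V_0)$ is nonempty if and only if $n \in D_P$.

Now apply Lemma \ref{linear}. The linear subspaces $Z$ and $V$ meet at the origin, so $\Ret_\sigma(Z,V) = \{0\} \cup D_P$. Lemma \ref{tor} gives the assertion about $\Tor_1$.
\end{proof}

As in \cite{Bell2}, undecidability now follows by using a universal Diophantine equation.

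\begin{proof}[Proof of Theorem \ref{undecidable}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is a polynomial $U \in \bZ[B, X_1, \dots, X_r]$ such that the set of $m \in \bN$ for which $U(m, X_1, \dots, X_r)$ has a zero in positive integers is not computable.

We modify the proof of Theorem \ref{affine} by adding to $W$ a factor $\bA^1$, with coordinate $b$, on which $\phi$ acts trivially. The equations for $Z_0$ are unchanged. In the equations for $V_0$, we replace $P(d_1, \dots, d_r,t)$ by $U(b, d_1, \dots, d_r)$. Apply Lemma \ref{linear}, arranging that $b = \beta \circ \theta$ for a linear form $\beta$ on $\bA^N$, and let $V^{(m)} = V \cap \{\beta = m\}$.

By \eqref{same} and Lemma \ref{gauss}, for $n \geq 1$ the variety $\sigma^n(Z)$ meets $V^{(m)}$ if and only if $U(m, d_1, \dots, d_r) = 0$ for some positive divisors $d_1, \dots, d_r$ of $n$. Any positive integers $d_1, \dots, d_r$ have a common multiple. Hence $\sigma^n(Z)$ meets $V^{(m)}$ for some $n \geq 1$ if and only if $U(m, X_1, \dots, X_r)$ has a zero in positive integers, and no algorithm decides this.
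\end{proof}

\section{Points of bounded degree}\label{bdd-sec}

The idea of interpolating an automorphism on a whole $p$-adic polydisc in order to study intersections is due to Bell, Satriano, and Sierra, who prove an affinoid analog of Conjecture \ref{BSSconj} in \cite{BSS}. We combine it with the fact that points of bounded degree all lie in a single $p$-adic field, which is used for preperiodic points in \cite[Section 4]{BT}.

Let $L$ be a finite extension of $\bQ_p$ with ring of integers $\fo$. Angle brackets denote rings of power series whose coefficients tend to zero. We need two known results. The first is a case of \cite[Theorem 1]{Poonen}, and the second follows from \cite[Corollary 5.11]{BoL}.

\begin{prop}\label{arc}
Suppose that $p$ is odd. Let $z = (z_1, \dots, z_d)$, and let $f \in \fo\langle z \rangle^d$ satisfy $f(z) \equiv z \pmod p$. Then there is a $g \in \fo\langle z, s \rangle^d$ such that $g(z,n) = f^n(z)$ for all $n \in \bN$.
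\end{prop}

\begin{prop}\label{open}
The image of a flat morphism of affinoid spaces over $L$ is open in the $p$-adic topology.
\end{prop}

\begin{lem}\label{sandwich}
Let $T$ be the zero set of an ideal of $L\langle z, s \rangle$ in the closed unit polydisc over $\overline{\bQ}_p$. Then there is an eventually periodic set $S$ such that
\[ s(T(L)) \cap \bN \subseteq S \subseteq s(T) \cap \bN. \]
\end{lem}
\begin{proof}
The ring $L\langle z, s \rangle$ is Noetherian, so we may assume that the ideal is prime. Let $R$ be the quotient ring. If $L\langle s \rangle \lra R$ has a nonzero kernel, then $s(T)$ is finite by the Weierstrass preparation theorem, and we take $S = s(T) \cap \bN$.

Otherwise $R$ is torsion-free, and hence flat, over the principal ideal domain $L\langle s \rangle$. By Proposition \ref{open}, the set $s(T) \cap \bZ_p$ is open in $\bZ_p$. It contains $s(T(L)) \cap \bZ_p$, which is compact because $T(L)$ is closed in $\fo^{d+1}$. So some finite union of residue classes modulo a power of $p$ lies between these two sets. We let $S$ be its intersection with $\bN$.
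\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Spread out $X$ and $\sigma$ to a smooth projective scheme with an automorphism over a finitely generated ring with fraction field $K$. By \cite[Lemma 3.1]{Bell1}, this ring embeds in $\bZ_p$ for some odd prime $p$. Extend the embedding to a map $\overline{K} \lra \overline{\bQ}_p$. Let $L$ be the compositum of the finitely many extensions of $\bQ_p$ of degree at most $D$, let $\varpi$ be a uniformizer of $L$, and let $e$ be its ramification index. We obtain a smooth projective $\fo$-scheme $\cX$ on which $\sigma$ acts. Every point of $X$ of degree at most $D$ over $K$ lies in $X(L) = \cX(\fo)$.

Let $\gamma$ be one of the finitely many points of $\cX(\fo/\varpi)$. The completed local ring at $\gamma$ is $\fo[[x_1, \dots, x_d]]$, where $d = \dim X$; let $\fm$ be its maximal ideal. The quotient by $\fm^{e+1}$ is finite. So there is a $k \geq 1$ such that $\sigma^k$ fixes every $\gamma$ and acts trivially on each of these quotients.

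The substitution $x = \varpi z$ identifies the closed unit polydisc with a subset $B_\gamma$ of $X(\overline{\bQ}_p)$ that contains all $L$-points reducing to $\gamma$. It maps $\fo[[x]]$ into $\fo\langle z \rangle$ and maps $\fm^{e+1}$ into $\varpi^{e+1} \fo\langle z \rangle$. Hence $\sigma^k$ acts on $B_\gamma$ by some $f \in \fo\langle z \rangle^d$ with $f(z) \equiv z \pmod p$. Let $g$ be given by Proposition \ref{arc}.

For $0 \leq r < k$, the sets $Z \cap B_\gamma$ and $\sigma^{-r}(V) \cap B_\gamma$ are cut out by elements of $L\langle z \rangle$, since $B_\gamma$ lies in the generic fiber of any affine neighborhood of $\gamma$ in $\cX$. So Lemma \ref{sandwich} applies to
\[ T_{\gamma,r} = \{ (z,s) \; | \; z \in Z \text{ and } g(z,s) \in \sigma^{-r}(V) \} \]
and gives an eventually periodic set $S_{\gamma,r}$. Let $S$ be the union of the finitely many sets $r + kS_{\gamma,r}$, which is again eventually periodic.

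If $s \in S_{\gamma,r}$, then $\sigma^{r+ks}(Z) \cap V$ has a point over $\overline{\bQ}_p$, and hence also over $\bC$. Thus $S \subseteq \Ret_\sigma(Z,V)$. Conversely, suppose that $\sigma^n(Z) \cap V$ has a point $y$ of degree at most $D$, and write $n = r + ks$ with $0 \leq r < k$. Then $\sigma^{-n}(y)$ is an $L$-point of some $B_\gamma$, and $(\sigma^{-n}(y),s) \in T_{\gamma,r}(L)$. So $n \in S$.

For the last assertion, observe that if $\sigma^n(Z) \cap V$ has at most $D$ points, then each of them has degree at most $D$ over $K$, because this set is defined over $K$.
\end{proof}

For comparison, in Theorem \ref{threefold} the set $\sigma^\ell(Z) \cap Z$ has $2(\ell - 1)$ points when $\ell \equiv 1 \pmod 4$ is prime. The return sets in Theorem \ref{threefold} and Example \ref{fib-ex} are unions of arithmetic progressions, and we do not know whether the sparse sets of Theorem \ref{affine} can occur on a projective variety.

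\begin{quest}
Let $\sigma$ be an automorphism of a projective variety $X$, and let $Z, V \subseteq X$ be closed. If $\Ret_\sigma(Z,V)$ is infinite, must it contain an infinite arithmetic progression?
\end{quest}

\end{document}
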